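\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oP}{\mathbb P}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dmd}{\diamondsuit}

\begin{document}

\centerline{\bf $\aleph_1$-SEPARABLE GROUPS WITHOUT COHERENT PROJECTIONS:}
\centerline{\bf AN EXAMPLE IN ZFC, AND THE ROLE OF CH}
\vspace{.4in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.} We construct in ZFC an $\aleph_1$-separable group with no coherent unbounded system of projections. Its cardinality is $(2^{\bb})^+$; if $2^{\aleph_1}=\aleph_2$, there is one of cardinality $\aleph_2$. For an example of cardinality $\aleph_1$ the principle $\dmd(\bb)$ suffices, but GCH does not. It also follows from $\dmd(\bb)$ that a group can have a coherent unbounded system and yet none with respect to a filtration. This settles two questions of Eklof, Mekler and Shelah.}

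\section{Introduction}

An abelian group $A$ is {\it $\aleph_1$-separable} when its countable free direct summands are cofinal among its countable subsets. We are concerned with whether projections onto these summands can be chosen compatibly. A {\it coherent unbounded system of projections} is a family of projections $\pi_i$ of $A$ onto countable free subgroups $H_i$ such that each countable subset of $A$ lies in some $H_i$, and $\pi_j\pi_i=\pi_j$ whenever $H_j\subseteq H_i$.

By a theorem of Mekler \cite{M}, the Proper Forcing Axiom provides such a system for every $\aleph_1$-separable group of cardinality $\aleph_1$. Eklof, Mekler and Shelah \cite{EMS} obtained counterexamples of that cardinality from $\dmd$, and also by adding Cohen reals. They asked whether CH alone gives a counterexample, and suggested that a proof would go through the weak diamond. They also asked whether a coherent unbounded system can always be replaced by one indexed by all the direct summands in some filtration. We know of no published answer to either question, and of no earlier counterexample in ZFC, of any cardinality.

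Here we remove the set-theoretic hypothesis. In view of Mekler's theorem, the group must then be larger than $\aleph_1$. Ours has cardinality $(2^{\bb})^+$, where $\bb\le 2^{\aleph_0}$ is the least size of an unbounded subset of ${}^\omega\omega$ under eventual domination. It cannot even be embedded in a group with a coherent unbounded system. When $2^{\aleph_1}=\aleph_2$, the cardinality can be lowered to $\aleph_2$ (Section 3).

In cardinality $\aleph_1$ we get the full conclusion of \cite[Theorem 1]{EMS} from the parametrized diamond $\dmd(\bb)$ of Moore, Hru\v s\'ak and D\v zamonja \cite{MHD}, localized to the given stationary set. The principle $\dmd(\bb)$ follows from $\dmd$ and holds in the Cohen, Sacks and Miller models. The same construction answers the second question negatively under $\dmd(\bb)$ (Section 4). The answer to the first question is also negative: it is consistent with GCH that there is no counterexample of cardinality $\aleph_1$ (Section 5).

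\section{Preliminaries}

Our general reference is \cite{EM}. Throughout, $p$ is a fixed prime, $\Q^{(p)}=\Z[1/p]$, and $\Sigma$ is the set of countable successor ordinals. A {\it filtration} of an $\aleph_1$-separable group $A$ of cardinality $\aleph_1$ is a continuous chain $(A_\nu:\nu<\omega_1)$ with union $A$, in which $A_0=0$ and each $A_{\nu+1}$ is a countable free summand. Let $E$ be the set of $\nu$ for which $A_{\nu+1}/A_\nu$ is not free; equivalently, $A_\nu$ is not a summand of $A$. The class $\tilde E$ of $E$ modulo nonstationary sets is $\Gamma(A)$. If, for some filtration, $A_{\nu+1}/A_\nu\cong H$ for all $\nu\in E$, then $A$ has {\it quotient type} $H$.

A family of projections $\pi_\nu$ onto the groups $A_\nu$ is {\it coherent} if $\pi_\nu\pi_\mu=\pi_\nu$ for $\nu\le\mu$. A {\it coherent system with respect to the filtration} is such a family on $A$, indexed by all of $\omega_1\setminus E$.

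We shall use coherent unbounded systems through the following immediate consequence of the definition.
\begin{quote}
(1) For any countably many members $\pi_n$ of the system there is a member $\pi$ with $\pi_n\pi=\pi_n$ for all $n$.
\end{quote}

All our examples have presentations of one kind. Let $L$ be free with basis $X$. For $\xi$ in an index set $\Xi$ and $n\in\omega$, let $a_{\xi,n}\in L$ and let $k_{\xi,n}$ be a positive integer. Let $G$ be generated by $L$ and elements $y_{\xi,n}$, subject to
\[
y_{\xi,n}=k_{\xi,n}\,y_{\xi,n+1}+a_{\xi,n}.
\]
Then $G$ embeds in the $\Q$-vector space with basis $X\cup\{y_{\xi,0}:\xi\in\Xi\}$. Suppose that $X'\subseteq X$, $\Xi'\subseteq\Xi$, and $a_{\xi,n}\in\langle X'\rangle$ for all $\xi\in\Xi'$ and $n\in\omega$. We write $G(X',\Xi')$ for the subgroup generated by $X'$ and the $y_{\xi,n}$ with $\xi\in\Xi'$. It is presented by the relations indexed by $\Xi'$.

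Call the presentation {\it sparse} if for every $\xi$ and every finite $\Xi_0\subseteq\Xi\setminus\{\xi\}$ there are infinitely many $n$ with this property: some $x\in X$ has coefficient $\pm1$ in $a_{\xi,n}$, and occurs in no other $a_{\xi,m}$ and in no $a_{\xi',m}$ with $\xi'\in\Xi_0$. The next lemma records two standard arguments.

\begin{lemma}\label{pres}
{\rm (a)} If the presentation is sparse and $X',\Xi'$ are countable, then $G(X',\Xi')$ is free.

{\rm (b)} Let $r\colon L\to G(X',\Xi')$ be a homomorphism fixing $X'$ pointwise. If for each $\xi\notin\Xi'$ we have $r(a_{\xi,n})=0$ for almost all $n$, then $r$ extends to a projection of $G$ onto $G(X',\Xi')$.
\end{lemma}

\proof (a) Adjoin the indices $\xi\in\Xi'$ one at a time, in order type at most $\omega$, each together with the members of $X$ occurring in its relations. Apply sparseness with $\Xi_0$ the set of earlier indices. For the infinitely many $n$ it provides, use the $n$th relation to eliminate the corresponding $x$. For every other $n$, use it to eliminate $y_{\xi,n}$. Thus each step adds a free direct summand. So do the members of $X'$ that are never used.

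(b) Fix $y_{\xi,n}$ for $\xi\in\Xi'$. For $\xi\notin\Xi'$ put $r(y_{\xi,n})=0$ for large $n$, and determine the remaining values downwards from the relations. \fin

\section{Construction of a counterexample in ZFC}

The relations in the next proof are indexed by pairs of branches. This device comes from Shelah's construction of $\aleph_n$-free groups \cite{S2} (see also \cite{GS}), though we use no prediction principle.

\begin{theorem}\label{zfc}
For every $\kappa\ge(2^{\bb})^+$ there is an $\aleph_1$-separable group $A$ of cardinality $\kappa$ such that no group containing $A$ has a coherent unbounded system of projections.
\end{theorem}

\proof Since we may add a free summand, it is enough to treat the cardinal $\lambda=(2^{\bb})^+$. Note that $\lambda^{\aleph_0}=\lambda$. The spaces ${}^\omega2$ and $Z={}^\omega\lambda$ are topologized as products of discrete spaces.

Let $D\subseteq{}^\omega2$ consist of the eventually zero sequences. Its complement is homeomorphic to ${}^\omega\omega$, and $\sigma$-compact subsets of ${}^\omega\omega$ are bounded. Hence, as Rothberger observed, there is a set $Y$ of size $\bb$ with $D\subseteq Y\subseteq{}^\omega2$ such that:
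\begin{quote}
(2) If $Y\setminus D$ is divided into countably many pieces, then the closure of some piece meets $D$.
\end{quote}
For each $\delta<\lambda$ of cofinality $\omega$ choose $\zeta_\delta\in Z$ strictly increasing with supremum $\delta$. The set $Z_0$ of all $\zeta_\delta$ is a space of the kind introduced by Stone \cite{St}. It has two properties that we need.
\begin{quote}
(3) For countable $T\subseteq{}^{<\omega}\lambda$, only countably many members of $Z_0$ have all their initial segments in $T$.

(4) If $Z_0$ is divided into fewer than $\lambda$ pieces, then some piece contains a nonempty countable set without isolated points.
\end{quote}
Indeed, (3) holds because a countable set of ordinals has countable closure. For (4), take a piece indexed by a stationary set $S$, and put $S_t=\{\delta\in S:t\subset\zeta_\delta\}$. By Fodor's Lemma, the union of those $S_t$ which are nonstationary is nonstationary. After its removal the piece has no isolated points, and we can close off a countable subset.

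Fix $\varepsilon_n\in\{0,1\}$ so that the $p$-adic integer $\theta=\sum_n\varepsilon_np^n$ is irrational. Let $X$ consist of the symbols
\begin{align*}
&u_{s,\zeta} &&(s\in{}^{<\omega}2,\ \zeta\in Z),\\
&v_{\eta,t} &&(\eta\in Y,\ t\in{}^{<\omega}\lambda),\\
&e_{\eta,\zeta} &&(\eta\in D,\ \zeta\in Z_0).
\end{align*}
Put $e_{\eta,\zeta}=0$ for all other pairs. Define $A$ as in Section 2, with $\Xi=Y\times Z$ and
\[
y_{\eta,\zeta,n}=p\,y_{\eta,\zeta,n+1}+a_{\eta,\zeta,n},\qquad
a_{\eta,\zeta,n}=u_{\eta\rest n,\zeta}-v_{\eta,\zeta\rest n}+\varepsilon_ne_{\eta,\zeta}.
\]
Then $|A|=\lambda$, and the generators $u_{\eta\rest n,\zeta}$ show that the presentation is sparse.

Write $y_{\eta,\zeta}$ for $y_{\eta,\zeta,0}$. It is congruent to $\sum_{i<n}p^ia_{\eta,\zeta,i}$ modulo $p^nA$. Suppose that $\eta'\in Y\setminus D$, $\zeta'\in Z\setminus Z_0$, $\eta'\rest n=\eta\rest n$ and $\zeta'\rest n=\zeta\rest n$. Then the $u$'s and $v$'s cancel in the following sum, and we get
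\[
y_{\eta,\zeta}-y_{\eta',\zeta}-y_{\eta,\zeta'}+y_{\eta',\zeta'}
\equiv\Bigl(\sum_{i<n}\varepsilon_ip^i\Bigr)e_{\eta,\zeta}\pmod{p^nA}.\tag{5}
\]

Assume that $A^*\supseteq A$ has a coherent unbounded system. For $\zeta\in Z_0$ choose a member $\pi_\zeta$ whose range contains $e_{\eta,\zeta}$ for all $\eta\in D$. This range is free, so there are homomorphisms $f_{\eta,\zeta}\colon A^*\to\Z$ which factor through $\pi_\zeta$ and satisfy $f_{\eta,\zeta}(e_{\eta,\zeta})\ne0$. Associate with $\zeta$ the function
\[
D\times Y\to\Z,\qquad(\eta,\eta')\mapsto f_{\eta,\zeta}(y_{\eta',\zeta}).
\]
There are only $2^{\bb}$ such functions. By (4), one of them is shared by all members of a nonempty countable set $K\subseteq Z_0$ without isolated points. Fix $\zeta^*\in K$. By (1) there is a projection $\pi$, with countable range $H$, such that $f_{\eta,\zeta}\pi=f_{\eta,\zeta}$ for all $\eta\in D$ and $\zeta\in K$.

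The closure $\bar K$ is a perfect Polish space, and $\bar K\cap Z_0$ is countable by (3). For $\eta\in D$ and $a,b,c\in H$, let $W(\eta,a,b,c)$ be the set of $\zeta'\in\bar K\setminus Z_0$ such that $\pi(y_{\eta,\zeta'})=c$ and $\eta$ is in the closure of
\[
\{\eta'\in Y\setminus D:\ \pi(y_{\eta',\zeta'})=a,\ \pi(y_{\eta',\zeta^*})=b\}.\tag{6}
\]
By (2), these countably many sets cover $\bar K\setminus Z_0$. By the Baire category theorem, one of them, say $W(\eta,a,b,c)$, is somewhere dense in $\bar K$. Its closure therefore contains a point $\zeta\in K$. Let $f=f_{\eta,\zeta}$ and $f^*=f_{\eta,\zeta^*}$.

Given $n$, choose $\zeta'\in W(\eta,a,b,c)$ with $\zeta'\rest n=\zeta\rest n$, and then $\eta'$ in the set (6) with $\eta'\rest n=\eta\rest n$. By the choice of $K$,
\[
f(y_{\eta',\zeta})=f^*(y_{\eta',\zeta^*})=f^*(b).
\]
Applying $f$ to (5) now gives
\[
f(y_{\eta,\zeta})-f^*(b)-f(c)+f(a)\equiv\theta f(e_{\eta,\zeta})\pmod{p^n}.
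\]
The left side is an integer independent of $n$, and $f(e_{\eta,\zeta})\ne0$. This contradicts the irrationality of $\theta$.

\medskip
We still have to show that $A$ is $\aleph_1$-separable. Take countably infinite sets $I=\{\eta_i:i\in\omega\}$ and $J=\{\zeta^j:j\in\omega\}$, listed without repetition, with $D\subseteq I\subseteq Y$ and $J\subseteq Z$. Let $T$ be the set of finite initial segments of members of $J$. Let $X'$ consist of the generators $u_{s,\zeta}$ and $e_{\eta,\zeta}$ with $\zeta\in J$, and the $v_{\eta,t}$ with $\eta\in I$ and $t\in T$. Every countable subset of $A$ lies in a group $G(X',I\times J)$ of this form, and these groups are free by Lemma~\ref{pres}(a). We define a projection onto $G(X',I\times J)$.

Let $i(s)$ be the least $i$ with $s\subset\eta_i$. For $t\in T$ let $j(t)$ be the least $j$ with $t\subset\zeta^j$. For $s$ and $t$ of equal length put
\[
g(s,t)=\begin{cases}
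u_{s,\zeta^{j(t)}}&\text{if }t\in T\text{ and }j(t)\le i(s),\\
v_{\eta_{i(s)},t}&\text{if }t\in T\text{ and }i(s)<j(t),\\
0&\text{if }t\notin T.
\end{cases}
\]
Let $r$ fix $X'$, let
\[
r(u_{s,\zeta})=g(s,\zeta\rest|s|)\quad(\zeta\notin J),\qquad
r(v_{\eta,t})=g(\eta\rest|t|,t)\quad(\eta\notin I),
\]
and let $r$ vanish on the rest of $X$. Consider $(\eta,\zeta)\notin I\times J$. Then $r(e_{\eta,\zeta})=0$, so by Lemma~\ref{pres}(b) it suffices to check that $r(u_{\eta\rest n,\zeta})=r(v_{\eta,\zeta\rest n})$ for large $n$. There are three cases.

If $\eta\notin I$ and $\zeta\notin J$, both sides are $g(\eta\rest n,\zeta\rest n)$.

If $\eta\notin I$ and $\zeta=\zeta^j$, then $j(\zeta\rest n)$ is eventually $j$, while $i(\eta\rest n)\to\infty$. So both sides are eventually $u_{\eta\rest n,\zeta}$.

Finally let $\eta=\eta_i$ and $\zeta\notin J$. If $\zeta$ leaves $T$, both sides are eventually $0$. Otherwise $j(\zeta\rest n)\to\infty$, while $i(\eta\rest n)$ is eventually $i$. So both sides are eventually $v_{\eta,\zeta\rest n}$. \fin

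\begin{theorem}\label{two}
If $2^{\aleph_1}=\aleph_2$, then the conclusion of Theorem~\ref{zfc} holds for every $\kappa\ge\aleph_2$.
\end{theorem}

\proof Let $S=\{\delta<\omega_2:\operatorname{cf}\delta=\omega\}$. By Shelah \cite{S3}, the hypothesis implies $\dmd(S)$. Choose $\zeta_\delta$ for $\delta\in S$ as before, so that (3) holds. Let $X$ consist of symbols $e_t$ and $z_{\rho,t}$, for $t\in{}^{<\omega}\omega_2$ and $\rho<\omega_1$, and let $X_\delta$ consist of those with $t\in{}^{<\omega}\delta$. By $\dmd(S)$ there are functions $\varphi_\delta\colon{}^{<\omega}\delta\times X_\delta\to\Z$ such that every $\varphi\colon{}^{<\omega}\omega_2\times X\to\Z$ extends one of them.

Fix $\delta\in S$ and write $t_n=\zeta_\delta\rest n$. For $\rho<\omega_1$ and $c\in{}^\omega2$ define a sequence of $p$-adic integers
\[
\tau_{\delta,\rho}(c)=\Bigl(\sum_np^n\bigl(\varphi_\delta(t_m,z_{\rho,t_n})+c(n)\varphi_\delta(t_m,e_{t_n})\bigr):m\in\omega\Bigr).
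\]
Suppose that $\varphi_\delta(t_m,e_{t_m})\neq0$ for all $m$. The map $\tau_{\delta,\rho}$ is continuous, and changing the single value $c(m)$ changes the $m$th coordinate of $\tau_{\delta,\rho}(c)$. So its range is compact without isolated points, hence uncountable. We can therefore choose $c_{\delta,\rho}$, by recursion on $\rho$, so that the sequences $\tau_{\delta,\rho}(c_{\delta,\rho})$ are pairwise distinct. For the other $\delta$ put $c_{\delta,\rho}=0$. Define $A$ by the sparse presentation
\[
y_{\delta,\rho,n}=p\,y_{\delta,\rho,n+1}+z_{\rho,\zeta_\delta\rest n}+c_{\delta,\rho}(n)\,e_{\zeta_\delta\rest n}.
\]

Suppose that $A^*\supseteq A$ has a coherent unbounded system. For each $t$ choose $f_t\colon A^*\to\Z$, factoring through a member of the system, with $f_t(e_t)\ne0$. Take $\delta$ such that the function $(t,x)\mapsto f_t(x)$ extends $\varphi_\delta$. Then
\[
(f_{\zeta_\delta\rest m}(y_{\delta,\rho,0}):m\in\omega)=\tau_{\delta,\rho}(c_{\delta,\rho}).
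\]
The right side takes $\aleph_1$ values as $\rho$ varies. By (1) the left side takes only countably many, a contradiction.

For $\aleph_1$-separability, let $T\subseteq{}^{<\omega}\omega_2$ be countable and closed under initial segments, and let $\rho_0<\omega_1$. Let $J$ be the countable set of those $\delta\in S$ for which all $\zeta_\delta\rest n$ lie in $T$, and list it in order type at most $\omega$. Put $X'=\{e_t,z_{\rho,t}:t\in T,\ \rho<\rho_0\}$, and let $r$ fix $X'$. If $\rho\ge\rho_0$ and $t\subset\zeta_\delta$ for some $\delta\in J$, take the first such $\delta$ and set $r(z_{\rho,t})=-c_{\delta,\rho}(|t|)e_t$. Let $r$ vanish on the rest of $X$. Distinct $\zeta_\delta$ have only finitely many initial segments in common, so Lemma~\ref{pres} shows that $G(X',J\times\rho_0)$ is a free summand. Every countable subset of $A$ lies in such a summand. \fin

\section{Counterexamples of cardinality $\aleph_1$}

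For a set $S$ of countable limit ordinals, $\dmd_S(\bb)$ is the following statement.
\begin{quote}
For any Borel maps $\Phi_\delta\colon{}^\delta\omega\to{}^\omega\omega$ $(\delta\in S)$ there are $h_\delta\in{}^\omega\omega$ such that, for every $N\colon\omega_1\to\omega$, stationarily many $\delta\in S$ satisfy $\Phi_\delta(N\rest\delta)(m)<h_\delta(m)$ for infinitely many $m$.
\end{quote}
It is an immediate consequence of $\dmd(S)$. When $S$ is the set of all countable limit ordinals it is, up to coding, the principle $\dmd(\bb)$ of \cite{MHD}.

The sets $S$ for which it fails form a countably complete ideal containing the nonstationary sets, since countably many functions $N$ can be coded by one. By Ulam's theorem this ideal is not prime. So $\dmd(\bb)$ implies $\dmd_S(\bb)$ for some $S$ with stationary complement.

\begin{theorem}\label{one}
Assume $\dmd_S(\bb)$.

{\rm (a)} There is an $\aleph_1$-separable group $A$ of cardinality $\aleph_1$ and quotient type $\Q^{(p)}$, with $\Gamma(A)=\tilde S$, which has no coherent unbounded system of projections.

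{\rm (b)} If $\omega_1\setminus S$ is stationary, there is an $\aleph_1$-separable group with the same cardinality, quotient type and $\Gamma$-invariant which has a coherent unbounded system, but no coherent system with respect to any filtration.
\end{theorem}

\proof By a {\it frame} we mean the following data. First, $F$ is a free group whose basis is divided into nonempty countable {\it levels} indexed by $\Sigma$; we let $F_\alpha$ be spanned by the levels below $\alpha$. Second, for each $\beta\in\Sigma$, $t_\beta$ is a projection of $F$ onto $F_{\beta+1}$. For finite $w\subseteq\Sigma$ put
\[
K_w=\{b\in F:t_\beta(b)=0\text{ for all }\beta\in w\}.
\]
Both parts will be deduced from the next lemma, whose proof we postpone. Its clause (ii) is modelled on property (I) of \cite{EMS}.

\begin{lemma}\label{frame}
Assume $\dmd_S(\bb)$. Every frame $F$ is contained in an $\aleph_1$-separable group $A$ with a filtration $(A_\alpha)$ such that $F_\alpha\subseteq A_\alpha$, $E=S$, and $A_{\delta+1}/A_\delta\cong\Q^{(p)}$ for $\delta\in S$. Moreover:

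{\rm (i)} each $t_\beta$ extends to a projection of $A$ onto $A_{\beta+1}$, and the extensions are coherent if the $t_\beta$ are;

{\rm (ii)} every homomorphism from $A$ to a free group vanishes on some $K_w$.
\end{lemma}

For (a) we use a frame like that of \cite{EMS}. By recursion, let level $\beta$ consist of symbols $z_{\beta,w,b}$, where $w\subseteq\Sigma\cap\beta$ is finite and $b\in F_\beta$. For $\gamma<\beta$ in $\Sigma$, let $t_\gamma(z_{\beta,w,b})$ be $t_\gamma(b)$ if $\gamma\in w$, and $0$ otherwise. Then
\[
K_{w\cap w'}=K_w+K_{w'}.
\]
Indeed, if $b\in K_{w\cap w'}$ and $\beta$ is large, then $b-z_{\beta,w,b}\in K_w$ and $z_{\beta,w,b}\in K_{w'}$.

Let $A$ be given by the lemma, and suppose that it has a coherent unbounded system. Recursively choose members $\pi_n$, finite sets $w_n$, and increasing $\beta_n\in\Sigma$ such that $\pi_n$ vanishes on $K_{w_n}$, $w_n\subseteq\beta_n$, and $\pi_{n+1}$ fixes $z_{\beta_n,\emptyset,0}$. Take $\pi$ as in (1), vanishing on $K_w$ say. Choose $n$ with $w\cap\sup_m\beta_m\subseteq\beta_n$. Then $\pi_{n+1}$ vanishes on $K_w$ and on $K_{w_{n+1}}$, hence on $K_{w\cap w_{n+1}}$. But $w\cap w_{n+1}\subseteq\beta_n$, so this subgroup contains $z_{\beta_n,\emptyset,0}$, a contradiction.

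For (b), choose for each limit $\delta<\omega_1$ a cofinal set $C_\delta\subseteq\Sigma\cap\delta$ of order type $\omega$. The frame has a basis element $e_\beta$ at each level $\beta$, and a further one, $d_\delta$, at level $\delta+1$ for each limit $\delta$. Put
\[
t_\gamma(e_\beta)=0\quad(\gamma<\beta),\qquad
t_\gamma(d_\delta)=\sum\{e_\beta:\beta\in C_\delta,\ \beta\le\gamma\}\quad(\gamma<\delta).
\]
These projections are coherent. By (i), the resulting group $A$ has a coherent unbounded system.

Suppose that $(\pi_\nu)$ is a coherent system with respect to some filtration. Any two filtrations agree on a club. So there is a stationary set $U$ of limit ordinals outside $S$ such that, for $\nu\in U$, $\pi_\nu$ is defined and has range $A_\nu$. By (ii) and the coherence of the $t_\beta$, for each $\nu\in U$ there is $\beta(\nu)>\nu$ with $\pi_\nu=\pi_\nu t_{\beta(\nu)}$ on $F$. Intersecting $U$ with a club, we may assume that $\beta(\nu)<\mu$ whenever $\nu<\mu$ are in $U$.

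Choose $\delta\in U$ which is a limit of limit points of $U$. Since $C_\delta$ has order type $\omega$, it misses the interval $[\nu,\beta(\nu)]$ for cofinally many $\nu\in U\cap\delta$. For these $\nu$,
\[
\pi_\nu(d_\delta)=\sum\{e_\beta:\beta\in C_\delta\cap\nu\},
\]
which is not eventually constant. However, $\pi_\delta(d_\delta)\in A_\nu$ for all large $\nu<\delta$, and for such $\nu\in U$ we have $\pi_\nu(d_\delta)=\pi_\nu\pi_\delta(d_\delta)=\pi_\delta(d_\delta)$. This contradiction proves (b). \fin

\noindent{\sc Proof of Lemma~\ref{frame}.} Let $L=F\oplus\bigoplus_{\beta\in\Sigma}\Z x_\beta$, where $x_\beta$ has level $\beta$, and let $L_\alpha$ be spanned by the levels below $\alpha$. Extend $t_\beta$ so that it fixes $x_\gamma$ for $\gamma\le\beta$ and annihilates the other $x_\gamma$.

Fix $\delta\in S$. Write $\Sigma\cap\delta$ as an increasing union of finite sets $w_m$. Choose $b_l\in L_\delta$ $(l\in\omega)$ as follows. The $b_{2l}$ are generators $x_\beta$ whose levels increase to $\delta$. The $b_{2l+1}$ list $F_\delta$, each element appearing infinitely often. For $N\colon L_\delta\to\omega$, let $\Phi_\delta(N)(m)$ be the least $k$ for which there is an odd $i$ with
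\[
m<i<k,\qquad b_i\in K_{w_m},\qquad N(b_i)\ne0,\qquad N(b_l)<k\ \text{ for all }l\le i.\tag{7}
\]
If there is no such $k$, let the value be $0$. These maps are Borel. A bijection of $L$ with $\omega_1$ carries $L_\delta$ to $\delta$ for club many $\delta$, so $\dmd_S(\bb)$ applies and gives functions $h_\delta$. We may take them positive and strictly increasing.

Let $m(l)$ be the least $m$ with $h_\delta(m)>l$; thus $m(l)\to\infty$. Put $a_{\delta,l}=b_l$ if $l$ is even or $b_l\in K_{w_{m(l)}}$, and put $a_{\delta,l}=0$ otherwise. Define $A$ over $L$ by
\[
y_{\delta,l}=p^{h_\delta(l)}y_{\delta,l+1}+a_{\delta,l}\qquad(\delta\in S).
\]
Let $A_\alpha$ be generated by $L_\alpha$ and the $y_{\delta,l}$ with $\delta<\alpha$. The even terms make the presentation sparse, so each $A_\alpha$ is free. The quotient $A_{\alpha+1}/A_\alpha$ is isomorphic to $\Q^{(p)}$ if $\alpha\in S$, and is free otherwise.

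For $\beta\in\Sigma\cap\delta$ we have $t_\beta(a_{\delta,l})=0$ for almost all $l$. By Lemma~\ref{pres}(b), $t_\beta$ extends to a projection onto $A_{\beta+1}$. It follows that $(A_\alpha)$ is a filtration with $E=S$. Since $A/L$ is $p$-divisible, homomorphisms from $A$ to a free group are determined on $L$. This gives the rest of (i).

For (ii), let $g$ map $A$ to a free group, and suppose that $g$ vanishes on no $K_w$. Let $\|\cdot\|$ be the maximum norm for a basis of that free group, and put $N(b)=\|g(b)\|$. For club many $\delta$, $g$ is nonzero on $K_w\cap F_\delta$ for every finite $w\subseteq\Sigma\cap\delta$. Hence we can find such a $\delta\in S$, and $m\ge\|g(y_{\delta,0})\|$, with
\[
k=\Phi_\delta(N\rest L_\delta)(m)<h_\delta(m).
\]
Let $i$ be as in (7). As $i<h_\delta(m)$, we have $m(i)\le m$, and so $a_{\delta,i}=b_i$. Put $z_l=g(y_{\delta,l})$. We have $\|z_0\|<k$, and induction on $l\le i$ gives
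\[
\|z_{l+1}\|<2k/p^{h_\delta(l)}\le k.
\]
For $l=i-1$ and $l=i$ we have $h_\delta(l)\ge h_\delta(m)>k$, so the middle term is less than $1$. Thus $z_i=z_{i+1}=0$. The $i$th relation now gives $g(b_i)=0$, contrary to (7). \fin

\section{A model of GCH with no counterexample of cardinality $\aleph_1$}

\begin{theorem}\label{ch}
If ZFC is consistent, then so is ZFC $+$ GCH $+$ ``every $\aleph_1$-separable group of cardinality $\aleph_1$ has a coherent system of projections with respect to each of its filtrations''.
\end{theorem}

\proof We use Shelah's method of iterating without adding reals, and begin by recalling its terms; see \cite[Chapter V]{S1} or \cite[\S5]{A}. Let $\chi$ be a large regular cardinal. A {\it tower} for a poset $\oP$ is a continuous chain $(M_\xi:\xi\le\varepsilon)$, $\varepsilon<\omega_1$, of countable elementary submodels of $H(\chi)$, with $\oP\in M_0$ and $(M_\eta:\eta\le\xi)\in M_{\xi+1}$ for $\xi<\varepsilon$. The poset is {\it $<\omega_1$-proper} if, for every tower, each condition in $M_0$ has an extension generic for all the $M_\xi$.

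Consider triples $(\bar M,\bar P,q)$, where $\bar M$ is a countable transitive model of ZFC without the power set axiom, $\bar P\in\bar M$ is a poset, and $q\in\bar P$. A {\it simple $\aleph_1$-completeness system} assigns to each triple sets $\mathcal X_u$, $u\in H(\omega_1)$, of $\bar M$-generic filters on $\bar P$ containing $q$. The assignment must be first-order definable over $H(\omega_1)$, and any countably many of the $\mathcal X_u$ must have a common member. A poset $\oP$ is {\it complete} for the system if the following holds for every countable $M\prec H(\chi)$ with $\oP\in M$ and every $q\in\oP\cap M$: for the transitive collapse of $(M,\oP,q)$, some $\mathcal X_u$ contains only filters whose preimages have lower bounds in $\oP$.

Shelah's theorem \cite[V.7.1]{S1} says that a countable support iteration of $<\omega_1$-proper posets, each complete for some simple $\aleph_1$-completeness system, adds no reals. The single step that we need is the following.

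\begin{lemma}\label{step}
Assume CH. Let $(A_\nu)$ be a filtration of an $\aleph_1$-separable group $A$ of cardinality $\aleph_1$. There is a $<\omega_1$-proper poset $\oP$ of cardinality $\aleph_1$, complete for a simple $\aleph_1$-completeness system, which adds a coherent system with respect to $(A_\nu)$.
\end{lemma}

Granting this, start with GCH and iterate such posets with countable support for $\omega_2$ steps. No reals are added. By \cite[III.4.1]{S1} the iteration is $\aleph_2$-c.c., and its proper initial segments have dense subsets of size $\aleph_1$. Thus cardinals and GCH are preserved, and each subset of $\omega_1$ appears at an intermediate stage. A group on $\omega_1$, together with a filtration and projections onto its successor terms, is coded by such a subset. The set $E$ does not change at later stages, since no reals are added. So the usual bookkeeping takes care of every filtered group in the final model.

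The rest of the section proves Lemma~\ref{step}. Assume that the underlying set of $A$ is $\omega_1$. Let $T=\omega_1\setminus E$, and fix projections $\sigma_\nu$ of $A$ onto $A_\nu$ for $\nu\in\Sigma$.

A condition $q\in\oP$, of {\it height} $\alpha\in T$, is a coherent family of projections $q_\nu$ of $A_\alpha$ onto $A_\nu$, for $\nu\in T\cap(\alpha+1)$. We let $q'\le q$ if $q'$ has height at least $\alpha$ and $q'_\nu$ extends $q_\nu$ for all these $\nu$. In that case $q'_\nu=q_\nu q'_\alpha$. We label each condition of height $\alpha$ with the structure $(A_\alpha,+,(A_\nu)_{\nu\le\alpha},(\sigma_\nu\rest A_\alpha)_{\nu\le\alpha})$, so that the given data can be read off from $\oP$. Conditions are hereditarily countable, so $|\oP|\le\aleph_1$.

\begin{lemma}\label{ext}
Let $q$ have height $\alpha$, let $\alpha\le\beta\in T$, and let $s$ be a projection of $A_\beta$ onto $A_\alpha$. Then there is $q'\le q$ of height $\beta$ with $q'_\alpha=s$.
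\end{lemma}

\proof We use induction on $\beta$. It is enough to find some condition $r$ of height $\beta$. For then we may put
\[
q'_\nu=q_\nu s\quad(\nu\le\alpha),\qquad q'_\nu=s+(1-s)r_\nu\quad(\alpha\le\nu\le\beta);
\]
coherence follows from the identity $(1-s)r_\nu s=0$ for $\nu\ge\alpha$.

The case $\beta=0$ is trivial. If $T\cap\beta$ has a largest element $\gamma$, compose a condition of height $\gamma$ with a projection of $A_\beta$ onto $A_\gamma$, and let $r_\beta=1$. Otherwise, take $\alpha_n\in T$ increasing and cofinal in $T\cap\beta$. There are projections $s_n$ of $A_\beta$ onto $A_{\alpha_n}$ with $s_ns_{n+1}=s_n$: given $s_n$ and any projection $t$ onto $A_{\alpha_{n+1}}$, let $s_{n+1}=s_n+(1-s_n)t$. By induction there is a decreasing sequence of conditions $q^n$ of heights $\alpha_n$ with $q^{n+1}_{\alpha_n}=s_n\rest A_{\alpha_{n+1}}$. For $\nu\le\alpha_n$ put $r_\nu=q^n_\nu s_n$, which does not depend on $n$, and let $r_\beta=1$. \fin

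In particular, heights are unbounded in a generic filter, so $\oP$ adds the required system.

Let $q$ have height $\alpha$. Call $D\subseteq\oP$ {\it flexible at} $q$ if for every projection $s$ of $A$ onto $A_\alpha$ and every finite $V\subseteq A$ there is $q'\le q$ in $D$ such that $q'_\alpha$ is defined on $V$ and agrees with $s$ there. By Lemma~\ref{ext}, a dense open set is flexible at every condition.

For limit $\delta<\omega_1$, a {\it $\delta$-extension} is a countable free group $B\supseteq A_\delta$ in which $A_\nu$ is a summand for every $\nu\in T\cap\delta$. We do not require $B\subseteq A$. Given $B$, a {\it pair} $(q,s)$ consists of a condition $q$ of some height $\alpha<\delta$ and a projection $s$ of $B$ onto $A_\alpha$. For finite $Y\subseteq B$ we write
\[
(q',s')\le_Y(q,s)\quad\text{if}\quad q'\le q\ \text{ and }\ q'_\alpha s'\rest Y=s\rest Y.
\]

\begin{lemma}\label{promise}
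Let $(q,s)$ be a pair for a $\delta$-extension $B$, and let $Y\subseteq B$ be finite. Let $N\prec H(\omega_2)$ be countable and contain $\oP$, $q$, and a set $D$ flexible at $q$. Suppose that $\gamma=N\cap\omega_1<\delta$ and $\langle Y\rangle\cap A_\delta\subseteq A_\gamma$. Then there is a pair $(q',s')\le_Y(q,s)$ with $q'\in D\cap N$.
\end{lemma}

\proof Let $\alpha$ be the height of $q$, and let $R$ be the pure closure of $A_\gamma+\langle Y\rangle$ in $B$. The hypothesis on $Y$ and the purity of $A_\gamma$ in $A$ give $R\cap A_{\gamma+1}=A_\gamma$. So $R/A_\gamma$, which has finite rank, embeds in the free group $B/A_{\gamma+1}$. Hence $R=A_\gamma\oplus W$ with $W$ finitely generated. Let $V$ be the set of $A_\gamma$-components of the members of $Y$.

The finite map $s\rest V$ belongs to $N$, and it extends to the projection $s\sigma_{\gamma+1}$ of $A$ onto $A_\alpha$. By flexibility and elementarity there is $q'\le q$ in $D\cap N$, of height $\beta<\gamma$ say, with $V\subseteq A_\beta$ and $q'_\alpha\rest V=s\rest V$.

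Now $A_\beta\oplus W$ is a summand of $R$. So $(A_\beta\oplus W)/A_\beta$ is a finitely generated pure subgroup of the free group $B/A_\beta$, and therefore $B=A_\beta\oplus W\oplus W'$ for some $W'$. Let $s'$ be the identity on $A_\beta$, equal to $s$ on $W$, and zero on $W'$. If $y=v+w\in Y$, with $v\in V$ and $w\in W$, then $q'_\alpha s'(y)=q'_\alpha(v)+s(w)=s(y)$. \fin

We shall mostly use the lemma in the following form.
\begin{quote}
(8) Let $M\prec H(\chi)$ be countable, with $\oP\in M$ and $M\cap\omega_1=\delta$. Let $(q,s)$ be a pair for a $\delta$-extension $B$, let $Y\subseteq B$ be finite, and let $D$ be flexible at $q$. If $q,D\in M$, there is $(q',s')\le_Y(q,s)$ with $q'\in D\cap M$.
\end{quote}
To see this, note that $\langle Y\rangle\cap A_\delta$ has a finite set of generators, all lying in $M$. Choose $N\in M$ containing them together with $\oP$, $q$ and $D$.

Sequences of pairs have limits, in this sense.
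\begin{quote}
(9) Let $B$ be the increasing union of finite sets $Y_n$. Suppose that $(q^{n+1},s_{n+1})\le_{Y_n}(q^n,s_n)$ for all $n$, and that the heights $\alpha_n$ of the $q^n$ are cofinal in $\delta$. Then there is a coherent family of projections $r_\nu$ of $B$ onto $A_\nu$ $(\nu\in T\cap\delta)$ which extends every $q^n$ and satisfies $r_{\alpha_0}\rest Y_0=s_0\rest Y_0$.
\end{quote}
Indeed, if $b\in Y_n$ and $\nu\le\alpha_n$, then
\[
q^{n+1}_\nu s_{n+1}(b)=q^n_\nu q^{n+1}_{\alpha_n}s_{n+1}(b)=q^n_\nu s_n(b).
\]
Let $r_\nu(b)$ be this eventual value. Additivity and coherence pass to the limit.

\medskip
{\it The poset is $<\omega_1$-proper.} For a tower $\vec M=(M_\xi:\xi\le\varepsilon)$, let $D(\vec M)$ be the set of conditions which extend a member of $D\cap M_\xi$ for every $\xi\le\varepsilon$ and every dense open $D\in M_\xi$. We show by induction on $\varepsilon$ that $D(\vec M)$ is flexible at each $q\in M_0$.

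Let $q$ have height $\alpha$, and let $s$ and $V$ be as in the definition of flexibility. Put $\delta=M_\varepsilon\cap\omega_1$. Choose a successor $\beta>\delta$ with $V\subseteq A_\beta$. Then $B=A_\beta$ is a $\delta$-extension. Write it as an increasing union of finite sets $Y_n$ with $Y_0=V$. Starting from $(q^0,s_0)=(q,s\rest B)$, we build a sequence as in (9) such that every lower bound of the $q^n$ lies in $D(\vec M)$.

If $\varepsilon=0$, apply (8) successively to the dense open sets in $M_0$. If $\varepsilon$ is a successor, first apply (8) to $D(M_\xi:\xi<\varepsilon)$, which belongs to $M_\varepsilon$ and is flexible at $q$ by induction. Then continue with the dense open sets in $M_\varepsilon$.

If $\varepsilon$ is a limit, we also choose ordinals $0=\varepsilon_0<\varepsilon_1<\cdots$ cofinal in $\varepsilon$, keeping $q^n\in M_{\varepsilon_n}$. At step $n$ take a successor $\varepsilon_{n+1}$ so large that $\langle Y_n\rangle\cap A_\delta\subseteq M_{\varepsilon_{n+1}}$. The set $D(M_\xi:\varepsilon_n\le\xi<\varepsilon_{n+1})$ belongs to $N=M_{\varepsilon_{n+1}}\cap H(\omega_2)$ and is flexible at $q^n$ by induction. Apply Lemma~\ref{promise} to it. By continuity of the tower, this takes care of $M_\varepsilon$ as well.

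In each case the heights are cofinal in $\delta$, so (9) gives projections $r_\nu$. Let $\delta'=\min(T\setminus\delta)$, which is $\delta$ or $\delta+1$. The restrictions of the $r_\nu$ to $A_{\delta'}$, together with the identity, form a lower bound $q^*$ of the $q^n$. Take any projection $t$ of $B$ onto $A_{\delta'}$ and put
\[
t'=t+r_\alpha(1-t).
\]
This is again a projection onto $A_{\delta'}$, and $r_\alpha t'=r_\alpha$. By Lemma~\ref{ext} there is $q'\le q^*$ of height $\beta$ with $q'_{\delta'}=t'$. Then $q'\in D(\vec M)$, and $q'_\alpha=r_\alpha t'=r_\alpha$ agrees with $s$ on $V$, as required.

\medskip
{\it The completeness system.} The projections $\sigma_\nu$ allow us to map countably many candidates for $A_{\delta+1}$ into a single $\delta$-extension. One generic filter can then be made to suit all of them.

Let $M\prec H(\chi)$ be countable, with $q,\oP\in M$ and $\delta=M\cap\omega_1$. The collapse of $\oP$ is $\bar P=\oP\cap M$. The labels of its members determine $A_\delta$, its filtration, and the maps $\sigma_\nu\rest A_\delta$ for $\nu\in\Sigma\cap\delta$. Identify $A_\delta$ with a subgroup of
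\[
\Pi=\prod_{\nu\in\Sigma\cap\delta}A_\nu
\]
by the injection $a\mapsto(\sigma_\nu(a))_\nu$. For $u\in H(\omega_1)$ let $B_u=A_\delta+\langle u\cap\Pi\rangle$. Since $\Pi$ embeds in $\Z^\omega$, the countable group $B_u$ is free. For $\nu\in\Sigma\cap\delta$, the $\nu$th coordinate projects $B_u$ onto $A_\nu$. Hence $B_u$ is a $\delta$-extension.

Let $\mathcal X_u$ be the set of $\bar M$-generic filters $G\ni q$ for which some coherent family of projections $r_\nu$ of $B_u$ onto $A_\nu$ $(\nu\in T\cap\delta)$ extends every member of $G$. Applying (8) to the dense open sets in $M$, and then (9), we see that $\mathcal X_u\ne\emptyset$. Also $u\subseteq u'$ implies $\mathcal X_{u'}\subseteq\mathcal X_u$, by restriction. So any countably many of these sets have a common member.

For an arbitrary triple $(\bar M,\bar P,q)$, use the same definition if $\bar P$ determines data of this form and all the resulting $\mathcal X_u$ are nonempty. Otherwise let each $\mathcal X_u$ consist of all generic filters containing $q$. This assignment is definable over $H(\omega_1)$, so it is a simple $\aleph_1$-completeness system.

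Finally, return to $M$ and let $\delta'=\min(T\setminus\delta)$. Define $\iota\colon A_{\delta'}\to\Pi$ by $\iota(a)=(\sigma_\nu(a))_\nu$, and let $u$ be its range. The map $\iota$ need not be injective, but it is the identity on $A_\delta$. Suppose that $G\in\mathcal X_u$, as witnessed by $(r_\nu)$. Then the maps $r_\nu\iota$ are coherent projections of $A_{\delta'}$ onto the $A_\nu$. Together with the identity they form a lower bound for $G$. So $\oP$ is complete for the system. This proves Lemma~\ref{step} and Theorem~\ref{ch}. \fin

\begin{corollary}
GCH implies that there are $\aleph_1$-separable groups without a coherent unbounded system in every cardinality $\kappa\ge\aleph_2$. It is consistent with GCH that there are none in any other cardinality. Under PFA, too, such groups exist exactly in the cardinalities $\kappa\ge\aleph_2$.
\end{corollary}

\proof Use Theorems~\ref{two} and~\ref{ch}. For the last assertion use Theorem~\ref{two}, Mekler's theorem \cite{M}, and the fact that PFA implies $2^{\aleph_1}=\aleph_2$. \fin

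\begin{corollary}
The following statement is independent of ZFC $+$ GCH: every $\aleph_1$-separable group of cardinality $\aleph_1$ which has a coherent unbounded system has a coherent system with respect to a filtration.
\end{corollary}

\proof It fails under $V=L$ by Theorem~\ref{one}(b), and it holds in the model of Theorem~\ref{ch}. \fin

\section{Questions}

We have not determined the best bound in Theorem~\ref{zfc}. By Theorem~\ref{ch}, it cannot be lowered to $2^{\aleph_0}$. Does ZFC prove that there is a counterexample of cardinality $\aleph_2$, or at least one of cardinality $(2^{\aleph_0})^+$? By Theorem~\ref{two}, a model with no counterexample of cardinality $\aleph_2$ must satisfy $2^{\aleph_1}>\aleph_2$.

In cardinality $\aleph_1$, the principle $\dmd(\bb)$ gives a counterexample and CH does not. We do not know a combinatorial principle equivalent to the existence of an $\aleph_1$-separable counterexample of that size. Nor do we know whether the existence of a group as in Theorem~\ref{one}(a), for some $S$, is equivalent to the existence of one as in Theorem~\ref{one}(b).

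\end{document}
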